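\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Resolution of semicomplete vector fields]{Smooth resolution of semicomplete vector fields on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension~$3$, resolving a one-dimensional foliation generally requires orbifolds. We prove that it never does for the foliation of a semicomplete holomorphic vector field: there is always a resolution on a smooth manifold, on which the vector field remains holomorphic. We also determine when the centers can be chosen in the singular set of the foliation. This is possible whenever the $2$-jet of the vector field is non-zero, which covers the whole exceptional case of a theorem of Rebelo and Reis. Contrary to the statement of that theorem, it can fail for vector fields of order~$3$, and the obstruction is always an umbrella in the zero divisor.

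Finally, we show that smooth resolutions need not exist if poles are allowed, nor in any dimension greater than~$3$, even for complete quadratic vector fields.
\end{abstract}

\maketitle

\section{Introduction}

This introduction contains our main results and the notions needed to state them. Earlier work, and the theorems that we quote from it, are discussed in Section~\ref{review}.

Let $X\not\equiv0$ be a holomorphic vector field on a connected complex manifold. Locally $X=hY$, where $h$ is a holomorphic function and the zero set of $Y$ has codimension at least~$2$. The function $h$ defines the \emph{zero divisor} of $X$. The vector field $Y$ is a \emph{representative} of the foliation $\fol$ associated with $X$, and its zeros form the singular set $\Sing(\fol)$. A singular point is \emph{elementary} if the linear part of $Y$ there is not nilpotent. The vector field $X$ is \emph{semicomplete} if each of its solutions is single-valued on a maximal domain of $\C$ \cite{Re}. The restriction of a complete vector field to any open set has this property.

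We use two notions of resolution.
\begin{itemize}
\item A \emph{smooth resolution} of $\fol$ over an open set $U$ is a proper bimeromorphic holomorphic map $\pi:\widetilde U\to U$, with $\widetilde U$ a manifold, such that all singular points of $\pi^*\fol$ are elementary.
\item A \emph{strict resolution} is a smooth resolution which is a finite composition of standard blow-ups, each with smooth center contained in the singular set of the corresponding foliation.
\end{itemize}
In dimension~$2$ every germ has a strict resolution \cite{Se}. In dimension~$3$ even a smooth resolution may fail to exist, and one has to allow orbifold points \cite{P,MP}.

Rebelo and Reis asked whether semicomplete vector fields behave better. Their Theorem~B in \cite{RR} states that a semicomplete germ on $(\C^3,0)$ has a strict resolution unless its linear part is nilpotent and non-zero. They also propose an example to show that this exception occurs. We shall see that smooth resolutions exist without any exception, and that both assertions about strict resolutions have to be revised.

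A \emph{formal separatrix} is an irreducible formal invariant curve $S$ that is not contained in $\Sing(\fol)$. Linearizing $\fol$ along $S$ gives a linear differential system. Its Poincar\'e--Katz rank is a rational number $\kappa(S)\ge0$ (see Section~\ref{rank}). We call $S$ \emph{ramified} if $\kappa(S)$ is not an integer.

\begin{thmA}
Let $X$ be a semicomplete holomorphic vector field on a complex manifold of dimension~$3$, and let $U$ be a relatively compact open set. Let $\Ram$ be the union of the irreducible analytic curves of $U$ that have a ramified separatrix as a branch. Then $\Ram$ is an analytic curve, possibly empty, contained in the zero set of $X$. The foliation $\fol$ has a smooth resolution $\pi:\widetilde U\to U$ such that:
\begin{enumerate}
\item the vector field $\pi^*X$ is holomorphic;
\item $\pi$ is an isomorphism over $U\setminus(\Sing(\fol)\cup\Ram)$, and so over the set where $X\neq0$.
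\end{enumerate}
No smooth resolution is an isomorphism over a neighborhood of a point of $\Ram$.
\end{thmA}

For general foliations, ramified separatrices can diverge. The main point of the paper is that semicompleteness forces them to converge, and to be double curves of the zero divisor.

\begin{thmB}
Let $X$ be a semicomplete holomorphic vector field on $(\C^3,0)$, and let $S$ be a ramified formal separatrix of its foliation. Then $S$ converges, $\kappa(S)\in\{\frac12,\frac32,\dots\}$, and there is an integer $d\ge1$ with the following properties.
\begin{enumerate}
\item Near every point of $S\setminus\{0\}$ close to the origin, the zero divisor of $X$ is $d(D_1+D_2)$, where $D_1,D_2$ are smooth $\fol$-invariant surfaces meeting transversally along $S$.
\item Going once around the origin in $S$ exchanges $D_1$ and $D_2$.
\end{enumerate}
Every such pair $(\kappa,d)$ occurs for a complete polynomial vector field on $\C^3$.
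\end{thmB}

The model for (1) and (2) is the Whitney umbrella $y^2=zx^2$ along the $z$-axis. Combining Theorem~B with the description of non-resolvable foliations in \cite[Theorem~1]{RR}, we obtain the following.

\begin{corC}
A semicomplete holomorphic vector field $X$ on $(\C^3,0)$ has a strict resolution if and only if its zero divisor has no double curve that is a ramified separatrix. A strict resolution therefore exists in each of the following cases:
\begin{enumerate}
\item the $2$-jet of $X$ at the origin is non-zero, for instance if the linear part is nilpotent and non-zero;
\item the irreducible components of the zero divisor are normal, for instance if the zero set of $X$ has codimension at least~$2$.
\end{enumerate}
\end{corC}

Thus the exceptional case of \cite{RR} is always resolvable. In particular, the example proposed there is not semicomplete, as we also check directly in Section~\ref{examples}. On the other hand, the $2$-jet in item~(1) cannot be replaced by the $3$-jet. The vector field
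\begin{equation}\label{umbrella}
(y^2-zx^2)\Big[(y-zx)\,\partial_x+\big(zx-\tfrac12zy\big)\partial_y+z^2\partial_z\Big]
\end{equation}
is complete on $\C^3$ and has no strict resolution at the origin. Its linear part is zero, so it is a counterexample to Theorem~B and Corollary~C of \cite{RR} as they are stated.

It is natural to ask whether Theorem~A holds in all dimensions. The answer is negative.

\begin{thmD}
For $n\ge4$, consider on $\C^n$, with coordinates $(x,y,z,t,r_1,\dots,r_{n-4})$, the vector field
$$X=\big((1+t)y-z\big)\partial_x+zx\,\partial_y+z\,\partial_t .$$
It is complete, its zero set has codimension~$2$, and its foliation has no smooth resolution over any neighborhood of the origin.
\end{thmD}

Theorem~A also fails for semicomplete meromorphic vector fields in dimension~$3$, already for a simple pole (Remark~\ref{poles}).

Theorem~A does not assert that $\pi$ is a composition of blow-ups with smooth centers. We obtain resolutions of that form for the germs covered by Corollary~C and, in the presence of an umbrella, for germs in the normal form of \cite{RR} (Proposition~\ref{three}). Theorems~A, B and~D do not depend on the resolution theorems proved in \cite{RR}.

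\section{Earlier work}\label{review}

\subsection{Resolution in dimension three}
The extension of Seidenberg's theorem to dimension~$3$ began with Cano \cite{Ca}. Sancho and Sanz then found nilpotent singularities, carrying a divergent separatrix, that standard blow-ups do not resolve; see \cite[\S1.4]{P}. Panazzolo \cite{P} resolved real analytic vector fields by weighted blow-ups, and McQuillan and Panazzolo \cite{MP} treated the complex case. Orbifold resolutions of several classes of foliations in higher dimension have since been obtained in \cite{ABTW,BS}. We shall use the following statement.

\begin{theorem}[\cite{P,MP}]\label{MPthm}
Let $\fol$ be a one-dimensional holomorphic foliation on a complex $3$-manifold, and let $U$ be a relatively compact open set. There is a finite sequence of invariant weighted blow-ups $N\to U$, with centers lying over $\Sing(\fol)$, such that the transform of $\fol$ has only elementary singular points in the charts of the orbifold $N$. Holomorphic vector fields tangent to $\fol$ lift to holomorphic vector fields in these charts.
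\end{theorem}

The last sentence expresses the invariance of the weighted centers; it is discussed in \cite[\S2.2]{RR}. A \emph{chart} at a point of $N$ consists of a ball $B\subset\C^3$ centered at $0$, a finite linear group $G$ preserving $B$, and an identification of $B/G$ with a neighborhood of the point. We write $\varphi:B\to U$ for the induced map. Over $U\setminus\Sing(\fol)$ it is a local biholomorphism whose non-empty fibers are free $G$-orbits.

McQuillan and Panazzolo also show that all orbifold points can be removed except for certain $\Z/2\Z$-points attached to a divergent curve. Cano, Roche and Spivakovsky \cite{CRS} studied standard blow-ups by means of valuations. Building on their work, Rebelo and Reis obtained the next result, which we use only for Corollary~C.

\begin{theorem}[{\cite[Theorem~1]{RR}}]\label{RRthm}
If a foliation on $(\C^3,0)$ has no strict resolution, then finitely many blow-ups at singular points lead to a point where it is represented by
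\begin{equation}\label{nf}
Y=(y+zf)\,\partial_x+zg\,\partial_y+z^n\partial_z,\qquad n\ge2,\quad g(0)=0,\quad \partial_xg(0)\ne0,
\end{equation}
with $f(0)=0$, and where it has a formal separatrix tangent to the $z$-axis. The exceptional divisor is locally contained in $\{z=0\}$.
\end{theorem}

These points are the \emph{persistent nilpotent singularities} of \cite{RR}. The separatrix is smooth, so it is a formal graph over the $z$-axis.

\subsection{Semicomplete vector fields}
Semicomplete singularities were introduced in \cite{Re}, and their study in dimension~$2$ rests on Seidenberg's theorem \cite{GhR,GuR}. The idea of testing a persistent nilpotent singularity by integrating the time form along a sectorial solution is due to Rebelo and Reis \cite[\S5]{RR}. When $h(0)\neq0$, their argument leaves open the case $n=2$ of \eqref{nf}. Their conclusions are repeated in the survey \cite{RR2}.

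Our results disagree with \cite{RR} at two places (numbering refers to the arXiv version). In \cite[\S5]{RR} the components of the zero divisor that contain the separatrix are assumed to become smooth after blow-ups. An umbrella stays singular until the separatrix itself is blown up, and this is how \eqref{umbrella} escapes. In \cite[\S6]{RR} the monodromy of a linear system is computed as the exponential of the integral of its matrix, although the values of this matrix do not commute. This affects the example proposed there.

The first point also affects the proof of \cite[Corollary~D]{RR} on compact $3$-manifolds. Theorem~A gives a smooth resolution in that setting. We do not know whether $\Ram$ can be non-empty on a compact manifold.

\subsection{Plan of the paper}
Section~\ref{rank} identifies ramified separatrices with the central curves of certain saddle-nodes on the orbifold $N$. Section~\ref{saddle} contains the two main arguments. The first shows that $X$ vanishes on the central curve, because otherwise some closed path in time has exponentially large holonomy. The second determines the zero divisor near this curve by counting the zeros of $X$ on a leaf. Section~\ref{proofs} derives the resolution theorems. Section~\ref{examples} contains the examples and the proof of Theorem~D.

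\section{The rank of a foliation along a separatrix}\label{rank}

The \emph{Poincar\'e--Katz rank} of a linear differential system over $\C((t))$ is the largest degree in $1/t$ of the exponents appearing in its formal solutions. It is $0$ for a regular singular system. We use the following classical properties; see \cite[\S11]{Ka} and \cite[Chapter~3]{PS}.
\begin{itemize}
\item It is invariant under gauge transformations and changes of parameter, and it is multiplied by $r$ under $t=\tau^r$.
\item The rank of an extension is the maximum of the ranks of the subsystem and the quotient.
\item Let $A$ have entries in $\C[[t]]$. The system $t^{m+1}\eta'=A(t)\eta$ has rank $0$ if $m\le0$. It has rank $m$ if $m\ge1$ and $A(0)$ is not nilpotent.
\end{itemize}

Let $\gamma(t)$ be a primitive parametrization of a formal separatrix $S$, and write $Y\circ\gamma=a(t)\gamma'(t)$. We define $\kappa(S)$ as the rank of the variational system
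$$a(t)\,\eta'=DY(\gamma(t))\,\eta .$$
This system has the solution $Y\circ\gamma$, and its quotient by this solution does not change when $Y$ is multiplied by a function that is non-zero along $S$. So $\kappa(S)$ depends only on $\fol$. A map whose Jacobian is not identically zero on a curve induces a gauge transformation of the variational systems. Hence $\kappa(S)$ is unchanged by a modification that is an isomorphism outside an analytic set not containing $S$.

\begin{lemma}\label{integer}
At a regular point $\kappa(S)=0$. At an elementary singular point $\kappa(S)=\ord a-1$. In neither case is $S$ ramified.
\end{lemma}

\begin{proof}
Comparing orders in $Y\circ\gamma=a\gamma'$ gives $\ord a\le0$ at a regular point and $\ord a\ge1$ at a singular point. Now apply the third property above.
\end{proof}

\begin{lemma}\label{half}
Let $Y$ be as in \eqref{nf}, with $f(0)$ arbitrary, and let $S$ be a formal separatrix at the origin that is a graph over the $z$-axis. Then $\kappa(S)=n-\frac32$.
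\end{lemma}

\begin{proof}
Put $y=vw$ and $z=w^2$. The pull-back of $Y$, divided by $w$, is
$$(v+wf)\,\partial_x+\big(g-\tfrac12vw^{2n-3}\big)\partial_v+\tfrac12w^{2n-2}\partial_w .$$
Its eigenvalues at the origin are $0$ and $\pm\sqrt{\partial_xg(0)}$. The lift of $S$ passes through the origin and is parametrized by $w$. It has rank $2n-3$ by Lemma~\ref{integer}, and it covers $S$ twice.
\end{proof}

Let $\Oh$ be the ring of formal power series in three variables. A formal vector field $V$ vanishing at $0$ has a Jordan decomposition $V=V_s+V_n$, where $V_s$ is linear and diagonal in suitable formal coordinates, $V_n$ has nilpotent linear part, and $[V_s,V_n]=0$. The next lemma is a variant of the argument for \cite[Fact~I.ii.4]{MP}.

\begin{lemma}\label{jordan}
Let $V$ vanish at $0$ and be invariant under a finite linear group $G$.
\begin{enumerate}
\item Let $j:\Oh^G\to\C[[t_1,\dots,t_k]]$ be a local homomorphism with $j\circ V=V'\circ j$, where $V'$ vanishes at $0$ and has nilpotent linear part. If $f\in\Oh^G$ and $V_sf=\lambda f$ with $\lambda\ne0$, then $j(f)=0$.
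\item Suppose that $V$ is holomorphic with non-nilpotent linear part. Let $V'$ be a holomorphic lift of $V$ under a holomorphic germ $(\C^3,0)\to(\C^3/G,0)$ of generic rank~$3$. Then the foliation of $V'$ is regular or elementary at $0$, and in the second case $V'$ is a representative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $(V-\lambda)^if=V_n^if$ tends to $0$ in the Krull topology, hence so does $(V'-\lambda)^ij(f)$. But $V'-\lambda$ is invertible modulo every power of the maximal ideal.

(2) The induced homomorphism $j$ is injective. Indeed, $\Oh^G$ is a domain that is finite over $\C[[f_1,f_2,f_3]]$ for suitable invariant polynomials $f_i$, so a non-zero kernel would meet this subring non-trivially. But the $j(f_i)$ have non-zero Jacobian and therefore satisfy no formal relation.

Take an eigenfunction of $V_s$ with non-zero eigenvalue. The product of its translates under $G$ is a non-zero invariant eigenfunction with non-zero eigenvalue. By (1), either $V'(0)\ne0$ or the linear part of $V'$ is not nilpotent. Finally, if $V'=h'Y'$ with $Y'(0)=0$, this forces $h'(0)\neq0$.
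\end{proof}

Consider now a chart $(B,G)$ whose origin is an elementary singular point of a $G$-invariant foliation. By averaging, we choose a representative with
$$g^*Y=\chi(g)\,Y\qquad(g\in G)$$
for a character $\chi$ of $G$. We call the point \emph{twisted} if $\chi\neq1$. The eigenvalues of $Y$ are permuted by multiplication by $\chi(G)$. After scaling $Y$, a twisted point is therefore of one of two types:
\begin{itemize}
\item \emph{type} $2$: $\chi(G)=\{\pm1\}$ and the eigenvalues are $1,-1,0$;
\item \emph{type} $3$: $\chi(G)$ has order $3$ and the eigenvalues are the cube roots of unity.
\end{itemize}

When the eigenvalues are $1,-1,0$, there are formal coordinates in which $Y_s=u\partial_u-v\partial_v$. Then
\begin{equation}\label{PD}
Y=u\big(1+a_1(uv,w)\big)\partial_u-v\big(1+a_2(uv,w)\big)\partial_v+c(uv,w)\,\partial_w,
\end{equation}
with $a_1(0)=a_2(0)=0$ and $c\in(uv,w^2)$. The \emph{central curve} is $\Gamma=\{u=v=0\}$. By Lemma~\ref{jordan}(1), it is the only smooth formal invariant curve tangent to the kernel of $DY(0)$. It thus depends only on the foliation, and it is $G$-invariant.

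\begin{lemma}\label{twisted}
Let $(B,G,\varphi)$ be a chart of the orbifold of Theorem~\ref{MPthm}. Let $\widetilde S$ be a formal separatrix at $0\in B$ not contained in $\varphi^{-1}(\Sing(\fol))$, and let $S$ be its image. Then $S$ is ramified if and only if $0$ is twisted of type~$2$ and $\widetilde S=\Gamma$. In that case $G$ is cyclic, $\Gamma/G$ is the normalization of $S$, and $\kappa(S)\in\frac12+\Z$.
\end{lemma}

\begin{proof}
The stabilizer $H\subset G$ of $\widetilde S$ acts faithfully on the normalization of $\widetilde S$, and the quotient is the normalization of $S$. So $H$ is cyclic, say of order $r$, and a generator $g$ acts on a suitable parameter by a primitive $r$-th root of unity $\zeta$. With $m=\kappa(\widetilde S)$ we have $\kappa(S)=m/r$.

If $0$ is a regular point, then $m=0$. Otherwise $Y$ restricts to a vector field of order $m+1$ on the normalization of $\widetilde S$, so $\chi(g)=\zeta^m$. Thus $S$ is ramified exactly when $\chi|_H\ne1$. If this holds, then $m\ge1$, and Lemma~\ref{jordan}(1) shows that $Y_s$ vanishes on $\widetilde S$. This excludes type~$3$ and gives $\widetilde S=\Gamma$. Conversely, if $\widetilde S=\Gamma$ at a point of type~$2$, then $H=G$ and $\zeta^m=-1$.
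\end{proof}

\section{On semicomplete vector fields at twisted saddle-nodes}\label{saddle}

Semicompleteness is not preserved by ramified coverings, so we need a version of it adapted to charts. For a path $\ell$ in $\C$, let $\Phi_\ell(a)$ be the end point obtained by continuing the solution of $X$ through $a$ along $\ell$. The map $\Phi_\ell$ is holomorphic on the open set where this continuation is possible. If $X$ is semicomplete and $\ell$ is closed, then $\Phi_\ell$ is the identity.

\begin{defi}
Let a finite group $G$ act on a neighborhood of $0\in\C^3$, fixing $0$. A $G$-invariant holomorphic vector field is \emph{$G$-semicomplete} if, for every closed path $\ell$, every germ of $\Phi_\ell$ is the germ of an element of $G$.
\end{defi}

Since $G$ is finite, it is enough that $\Phi_\ell(a)\in Ga$ for all $a$ outside a proper analytic subset. Hence the lift of a semicomplete vector field to a chart $(B,G,\varphi)$ is $G$-semicomplete, because $\varphi\circ\Phi_\ell=\varphi$. For the same reason, the property passes to a fixed point of $G$ in the blow-up of a zero of $X$.

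Recall that the \emph{time form} $dT$ on a leaf is defined by $dT(X)=1$. A path in a leaf along which $dT$ has zero integral is the continuation of a solution along a closed path $\ell$.

\subsection{The vector field vanishes on the central curve}

\begin{prop}\label{vanish}
Let $X=hY$ be $G$-semicomplete. Suppose that $Y(0)=0$, that $Y$ has eigenvalues $1,-1,0$, and that $h(0)=0$. Then $X$ vanishes identically on $\Gamma$.
\end{prop}

\begin{proof}
Suppose not. Then $Y|_\Gamma$ has finite order $m+1\ge2$, and $h|_\Gamma$ has finite order $l\ge1$.

\smallskip\noindent\emph{Step 1: preparation.}
Write $\Gamma$ as a formal graph over a holomorphic coordinate $w$. Blow up $k$ times the point selected by $\Gamma$, where $k>\max(m+1,l)$. The other two coordinates become $P(w)+w^k\xi$, where $P$ is the $k$-jet of the graph and $\xi=(\xi_1,\xi_2)$. The group $G$ lifts, and the eigenvalues of $Y$ do not change. Now $Y(w)/w^{m+1}$ and $h/w^l$ are units. We rescale $w$, change $\xi$ linearly, and multiply $Y$ by a unit, to get
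$$Y=\big(\Lambda\xi+F(\xi,w)\big)\partial_\xi-\frac{w^{m+1}}m\,\partial_w,\qquad X=w^lE(\xi,w)\,Y .$$
Here $\Lambda=\operatorname{diag}(1,-1)$, $F(0)=0$, $D_\xi F(0)=0$ and $E(0)\ne0$. In the variable $s=w^{-m}$, the leaves and the time form are given by
\begin{equation}\label{ode}
\frac{d\xi}{ds}=\Lambda\xi+F(\xi,s^{-1/m}),\qquad dT=\frac{s^{\rho-1}}E\,ds,\qquad \rho=1+\frac lm>1 .
\end{equation}

\smallskip\noindent\emph{Step 2: a solution on a sector of opening close to $2\pi$.}
This is the classical construction of a tritronqu\'ee solution. Fix $\eps>0$ with $\pi/\rho<\pi-2\eps$. Put $\omega_\pm=\pm\sin\eps+i\cos\eps$, and let $K$ be the closed convex cone spanned by $\omega_+$ and $\omega_-$. For large $R$ let
$$\Omega=\C\setminus(iR-K).$$
This domain is simply connected and satisfies $\Omega+K\subset\Omega$. On it, $|s|\ge R\sin\eps$ and we take $\arg s\in(-\pi/2,3\pi/2)$. It contains all large $s$ with $|\arg s-\pi/2|\le\pi-2\eps$.

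Choose $\delta>0$ such that $\|D_\xi F\|\le\frac14\sin\eps$ for $|\xi|,|w|\le\delta$. Consider the equations
\begin{align*}
\xi_1(s)&=-\omega_+\int_0^\infty e^{-\tau\omega_+}F_1[s+\tau\omega_+]\,d\tau,\\
\xi_2(s)&=-\omega_-\int_0^\infty e^{\tau\omega_-}F_2[s+\tau\omega_-]\,d\tau,
\end{align*}
where $F[s]$ stands for $F(\xi(s),s^{-1/m})$. Both kernels have modulus $e^{-\tau\sin\eps}$. So the right-hand side is $\frac12$-Lipschitz for the uniform norm on the set of holomorphic maps $\xi:\Omega\to\C^2$ that are bounded by $\delta$ and tend to $0$ at infinity. For large $R$ it sends $0$ to a map bounded by $\delta/2$, and by dominated convergence it preserves this set. Its fixed point $\xi(s)$ solves \eqref{ode}. We work on the corresponding leaf.

\smallskip\noindent\emph{Step 3: a closed path in time.}
A primitive of $dT$ on $\Omega$ satisfies $T(s)=Cs^\rho(1+o(1))$, with $C\ne0$, as $s\to\infty$ in $|\arg s-\pi/2|\le\pi-2\eps$. The function $\zeta^\rho$ takes the same value at the two points $e^{i(\pi/2\pm\pi/\rho)}$. Apply Hurwitz's theorem to $T(r\zeta)/(Cr^\rho)$ as $r\to+\infty$. We obtain points
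$$s_0=re^{i(\pi/2+\pi/\rho)},\qquad s_1=re^{i(\pi/2-\pi/\rho)}+o(r)$$
with $T(s_0)=T(s_1)$. Their difference is
$$s_1-s_0=2r\sin(\pi/\rho)+o(r).$$
So for large $r$ we can write $s_1-s_0=\tau_0\omega_+-\tau_1\omega_-$ with $\tau_0,\tau_1>0$. Consider the broken line from $s_0$ to $s_1$ with corner $s_0+\tau_0\omega_+=s_1+\tau_1\omega_-$. It lies in $\Omega$, and its unit tangent $\omega$ always has real part $\sin\eps$. Its image under $T$ is a closed path $\ell$.

Let $H_r$ be the linear holonomy of the leaf along this broken line, between the transversals $\{w=s_0^{-1/m}\}$ and $\{w=s_1^{-1/m}\}$. We estimate it in two ways.

\smallskip\noindent\emph{Step 4: the contradiction.}
With respect to arc length, the variational equation is $\eta'=\omega(\Lambda+D_\xi F)\eta$. The function $Q=|\eta_1|^2-|\eta_2|^2$ satisfies
$$Q'\ge2\sin\eps\,|\eta|^2-\tfrac12\sin\eps\,|\eta|^2\ge Q\sin\eps .$$
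Starting from $\eta=(1,0)$, we get $\|H_r\|^2\ge\exp\operatorname{Re}(s_1-s_0)$. This grows exponentially with~$r$.

On the other hand, near the initial point of our path, $\Phi_\ell$ coincides with some $g\in G$. The holonomy is therefore $g$ followed by the projection along the leaves onto the second transversal. The derivatives of the elements of $G$ are bounded near the origin. The derivative of the projection has norm at most $1+|d\xi/dw|=O(|w|^{-m-1})$. Hence $\|H_r\|=O(r^2)$, a contradiction.
\end{proof}

\subsection{The zero divisor along the central curve}

\begin{lemma}\label{zeros}
Let $X=hY$ be $G$-semicomplete. Let $\psi$ be an injective solution of $Y$ defined on a disc $\Delta$, with $h\circ\psi\not\equiv0$. Then $h\circ\psi$ has at most $2|G|$ distinct zeros.
\end{lemma}

\begin{proof}
The time form on $\Delta$ is $d\sigma/h(\psi(\sigma))$. Take zeros $\sigma_1,\dots,\sigma_p$ and disjoint small discs $\Delta_j$ around them. Consider the integrals of the time form along paths from a fixed base point to points of $\Delta_j\setminus\{\sigma_j\}$. Their values cover a half-plane $H_j$. At a simple zero this holds because the form is $C\,d\zeta/\zeta$ in a suitable coordinate. At a zero of order $k+1\ge2$, a primitive is equivalent to $C(\sigma-\sigma_j)^{-k}$ on a sector of opening $3\pi/(2k)$. By Rouch\'e's theorem its image contains the far part of a sector of opening $5\pi/4$, and hence a half-plane.

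Suppose that a value lies in several of the $H_j$. The corresponding points of the discs $\Delta_j$ are joined by paths with zero integral. Their images under $\psi$ are distinct and lie in one $G$-orbit. So no value lies in more than $|G|$ of the half-planes. Finally, take a real line parallel to none of their boundaries. Each $H_j$ contains one of its two ends, so $p\le2|G|$.
\end{proof}

\begin{prop}\label{divisor}
Let $X=hY$ be $G$-semicomplete at a twisted point of type~$2$, and suppose that $Y|_\Gamma\not\equiv0$. Then there are holomorphic coordinates $(u,v,w)$ in which $\Gamma=\{u=v=0\}$ and
$$h=(uv)^dh_1,\qquad d\ge1,\qquad h_1|_\Gamma\not\equiv0 .$$
The planes $\{u=0\}$ and $\{v=0\}$ are invariant under $Y$, and every $g\in G$ with $\chi(g)=-1$ exchanges them.
\end{prop}

\begin{proof}
We start with the formal coordinates of \eqref{PD}. By hypothesis $c\ne0$. Call $i-j$ the \emph{charge} of the monomial $u^iv^jw^k$. Give $u,v,w$ positive integer weights $\alpha,\beta,\gamma$ with $\alpha+\beta>\gamma$. Let $h_0(u,v,w)$ and $c_0(uv,w)$ be the terms of lowest weighted degree of $h$ and $c$, and let $\mu$ and $\mu'$ be their degrees.

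\smallskip\noindent\emph{Claim. All monomials of $h_0$ have the same charge.}

Suppose not. For generic $(u_0,v_0,w_0)$ we have $c_0(u_0v_0,w_0)\neq0$, and
$$f(\sigma)=h_0(u_0e^\sigma,v_0e^{-\sigma},w_0)$$
is a Laurent polynomial in $e^\sigma$ with at least two terms. So $f$ has infinitely many zeros. Fix a disc $\Delta$ centered at $0$ containing more than $2|G|$ of them.

For this argument, replace $(u,v,w)$ by holomorphic coordinates that agree with them to an order much larger than $\alpha,\beta,\gamma,\mu,\mu'$. Let $A_t(u,v,w)=(t^\alpha u,t^\beta v,t^\gamma w)$. Since $c\in(uv,w^2)$ and $\alpha+\beta>\gamma$, the vector fields $A_t^*Y$ converge to $u\partial_u-v\partial_v$ on compact sets as $t\to0$. So for small $t\ne0$ the solution $\psi_t$ of $Y$ through $A_t(u_0,v_0,w_0)$ is defined on $\Delta$. Uniformly on $\Delta$, we have
$$t^{-\mu}\,h\circ\psi_t\longrightarrow f,\qquad t^{-\mu'}\frac d{d\sigma}(w\circ\psi_t)\longrightarrow c_0(u_0v_0,w_0).$$
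The second limit is a non-zero constant and $\Delta$ is convex, so $\psi_t$ is injective for small $t$. By the first limit and Hurwitz's theorem, $h\circ\psi_t$ has more than $2|G|$ distinct zeros. This contradicts Lemma~\ref{zeros} and proves the claim.

\smallskip
By scaling, the claim holds for rational weights. Let the weights move along the segment from $(M,1,1)$ to $(1,M,1)$, where $M$ is a large integer. The polynomial $h_0$ changes only at finitely many rational points, and at such a point it contains the monomials from the adjacent intervals. So its charge is constant along the segment.

Let $u^{d_1}$ and $v^{d_2}$ be the largest powers of $u$ and $v$ dividing $h$. At the first end of the segment, $h_0$ contains a monomial $u^{d_1}v^jw^k$ with $j\ge d_2$. At the other end it contains a monomial $u^iv^{d_2}w^{k'}$ with $i\ge d_1$. The equality $d_1-j=i-d_2$ forces $j=d_2$. Hence $h=u^{d_1}v^{d_2}h_1$ with $h_1|_\Gamma\not\equiv0$.

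Let $\chi(g)=-1$. Then $g^*Y_s=-Y_s$, so $u\circ g$ and $v\circ g$ are unit multiples of $v$ and $u$ respectively. Since $X$ is $G$-invariant, $h\circ g=-h$. It follows that $d_1=d_2=d$ and that $h(0)=0$. Proposition~\ref{vanish} now gives $d\ge1$.

Thus $u$ and $v$ are prime factors in $\Oh$ of the convergent series $h$. An irreducible convergent series remains irreducible in $\Oh$. So $u$ and $v$ converge after multiplication by formal units. We complete them to holomorphic coordinates.
\end{proof}

\section{Proofs of Theorems A and B and of Corollary C}\label{proofs}

\begin{proof}[Proof of Theorem B]
Apply Theorem~\ref{MPthm} near the origin. The separatrix $S$ lifts to the space $N$. Let $\widetilde S$ be a branch of its preimage in a chart $(B,G,\varphi)$ at the point selected by this lift. By Lemma~\ref{twisted}, this point is twisted of type~$2$, $\widetilde S=\Gamma$, and $\kappa(S)\in\frac12+\Z$. By Proposition~\ref{divisor}, $\Gamma$ converges, and so does $S$.

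At points of $\Gamma\setminus\{0\}$ near $0$, the map $\varphi$ is a local biholomorphism and $h_1\neq0$. This gives (1). A small loop around the origin in $S$ lifts to a path in $\Gamma$ from a point $a$ to $ga$, where $g$ generates $G$. Since $\chi(g)=-1$, we get (2). The examples are given in Section~\ref{complete}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~B, $\Ram$ is a union of irreducible components of the singular locus of the reduced zero divisor in $U$. This proves the assertion about $\Ram$.

The set over which a smooth resolution fails to be an isomorphism is analytic. If it did not contain a component of $\Ram$, a ramified branch of that component would lift to a ramified separatrix. This contradicts Lemma~\ref{integer}, and proves the last assertion.

We now construct $\pi$, starting from the orbifold $N$ of Theorem~\ref{MPthm}. The removal of orbifold points follows the same general plan as in \cite{MP}. We give the details in order to keep track of $X$ and of the centers. Smoothness and blow-ups on $N$ are understood in the charts.

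\smallskip\noindent\emph{Step 1: invariant blow-ups.}
Blow up a singular point of the foliation or a smooth invariant curve. The representative $Y$ lifts holomorphically, and hence so does $X=hY$. The lift of $Y$ has no zeros over regular points. By Lemma~\ref{jordan}(2), all singular points upstairs are elementary, and the lift of $Y$ is a representative at each of them. The character at such a point is thus the restriction of $\chi$ to its stabilizer. So a twisted point upstairs lies over a twisted point, is a zero of the lift of $Y$, and is fixed by some $g$ with $\chi(g)\ne1$.

In the exceptional fiber, the zeros of the lift of $Y$ are the eigendirections of $DY(0)$ on the normal space to the center. An element $g$ with $\chi(g)\ne1$ can fix an eigendirection only if the eigenvalue is $0$. We conclude:
\begin{itemize}
\item[(a)] blowing up a point of type~$3$ leaves no twisted point over it;
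\item[(b)] blowing up a point of type~$2$ leaves one twisted point over it, of type~$2$, whose central curve is the strict transform of $\Gamma$;
\item[(c)] blowing up a convergent central curve leaves no twisted point over the point in question.
\end{itemize}

\smallskip\noindent\emph{Step 2: removing the twisted points.}
Points of type~$3$ are isolated singular points of the foliation. We blow them up. At a point of type~$2$ there are two possibilities. If $Y|_\Gamma\equiv0$, then \eqref{PD} shows that $\Gamma$ is the germ of the singular set of the foliation. Otherwise, by Proposition~\ref{divisor}, $\Gamma$ is a branch of the singular locus of the reduced zero divisor. In both cases $\Gamma$ is a branch of a closed irreducible invariant curve in $N$, and these curves form a locally finite family. Let $\mathcal C$ be their union. By Lemma~\ref{twisted}, $\mathcal C$ lies over $\Sing(\fol)\cup\Ram$.

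The singular points of the invariant curve $\mathcal C$ are singular points of the foliation. We make $\mathcal C$ smooth by blowing them up repeatedly. By (b), near every remaining twisted point the strict transform of $\mathcal C$ coincides with the central curve. We blow up this strict transform. By (c), the resulting orbifold $N'$ has no twisted points.

\smallskip\noindent\emph{Step 3: removing the orbifold points.}
In a chart $(B,G)$ at any point of $N'$ there is a $G$-invariant vector field $V$, tangent to the foliation, that vanishes at $0$ and has non-nilpotent linear part. At a singular point of the foliation we take $V=Y$. At a regular point, averaging gives coordinates $(x,y,z)$ in which the foliation is generated by $\partial_x$, and $G$ acts linearly on $(y,z)$ and by a character on $x$. There we take $V=x\partial_x$.

Let $\widetilde U\to N'$ be the functorial resolution of the underlying normal analytic space \cite{Wl}. It is an isomorphism over the smooth locus. Functoriality implies that local flows, and hence holomorphic vector fields, lift to it; compare \cite[\S4]{GKK}. This applies to $X$ and to each of the vector fields $V$. By Lemma~\ref{jordan}(2), all singular points of the foliation on $\widetilde U$ are elementary. Nothing has been modified outside $\Sing(\fol)\cup\Ram$.
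\end{proof}

\begin{proof}[Proof of Corollary C]
A separatrix is never contained in a center of a strict resolution, so it lifts with the same rank. By Lemma~\ref{integer}, a germ with a strict resolution has no ramified separatrix. Conversely, if there is no strict resolution, Theorem~\ref{RRthm} and Lemma~\ref{half} give a ramified separatrix outside the exceptional divisor. It projects to a ramified separatrix $S$ at the origin. By Theorem~B, $S$ is a double curve of the zero divisor. This proves the equivalence.

If such an $S$ exists, then $h$ has order at least $2$ at the points of $S\setminus\{0\}$, and hence at $0$. Also $Y(0)=0$, so the $2$-jet of $X=hY$ vanishes. Moreover, the sheets $D_1$ and $D_2$ belong to one irreducible component of $\{h=0\}$, by item~(2) of Theorem~B. This surface is singular along a curve, so it is not normal.
\end{proof}

For germs in the normal form \eqref{nf}, the weighted blow-up of \cite{RR} can be replaced by an explicit sequence of standard ones.

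\begin{prop}\label{three}
Let $X=hY$ be a semicomplete holomorphic germ, where $Y$ and its separatrix $S$ are as in Theorem~\ref{RRthm}. Then three standard blow-ups, along smooth invariant curves contained in the zero set of the vector field, give a smooth resolution.
\end{prop}

\begin{proof}
By Lemma~\ref{half} and Theorem~B, $S$ converges and $X$ vanishes on it. Translating $x$ and $y$ by functions of $z$, we make $S$ the $z$-axis. The form \eqref{nf} is preserved, and now $f,g\in(x,y)$. It suffices to examine points over the origin.

Blow up $S$. The only singular point over the origin is the origin of the chart $y=vx$, where
$$Y=x(v+zF)\,\partial_x+(zH-v^2)\,\partial_v+z^n\partial_z,\qquad H(0)\ne0 .$$
Blow up $\{v=z=0\}$. The only singular point over the origin is now the origin of the chart $z=vt$, where
$$Y=xv(1+tF)\,\partial_x+v(tH-v)\,\partial_v+t(v-tH+z^{n-1})\,\partial_t .$$
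Blow up $\{v=t=0\}$. In the chart $t=vr$, the vector field $Y/v$ is holomorphic with $x$-component $x(1+tF)$. So it has the eigenvalue $1$ at each of its zeros on $\{v=0\}$. At the origin of the other chart $v=tr$, the vector field $Y/t$ has the eigenvalue $-H(0)$.
\end{proof}

\section{Examples and limits of the resolution theorem}\label{examples}

\subsection{Complete vector fields vanishing on an umbrella}\label{complete}
Fix $n\ge2$ and $d\ge1$, and put $c=(n-1)/(2d)$. Let $W=y^2-zx^2$ and $X=W^dY$, where
$$Y=\big(y-(c+\tfrac12)z^{n-1}x\big)\partial_x+\big(zx-cz^{n-1}y\big)\partial_y+z^n\partial_z .$$
A direct computation gives $Y(W)=-2cz^{n-1}W$. With $I=z^{n-1}W^d$ we therefore have
$$X(z)=Iz,\qquad X(W)=-2cIW,\qquad X(I)=(n-1-2cd)I^2=0 .$$
Along any solution $I$ is constant, so $z=z_0e^{IT}$ and $W=W_0e^{-2cIT}$ are entire functions of the time $T$. Then $(x,y)$ solves a linear system with entire coefficients. Hence $X$ is complete on $\C^3$.

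The vector field $Y$ has the form \eqref{nf}, and the $z$-axis is a separatrix of rank $n-\frac32$ by Lemma~\ref{half}. This finishes the proof of Theorem~B. By Lemma~\ref{integer}, these vector fields have no strict resolution at the origin. The case $n=2$, $d=1$ is \eqref{umbrella}.

\subsection{Two examples from the Sancho--Sanz family}

\begin{rem}
The example proposed in \cite{RR} for the exceptional case is
$$Z=x^2\partial_x+xz\,\partial_y+(y-xz)\,\partial_z .$$
It is not semicomplete on any neighborhood of the origin. This follows from Lemma~\ref{half} and Theorem~B, and can also be seen directly. Every solution of $Ty''+y=0$ gives a solution $(-1/T,\,y,\,-Ty')$ of $Z$. If $y=\sum_{k\in\Z}a_kT^k$ is single-valued, then $a_k=-k(k+1)a_{k+1}$. So $a_k=0$ for $k\le0$, and $a_1$ determines all other coefficients. The single-valued solutions thus form only a line in the two-dimensional space of solutions. Take any other solution, continue it around a large circle $|T|=R$, and multiply it by a small constant. This gives a multivalued solution of $Z$ in any prescribed neighborhood of the origin.
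\end{rem}

\begin{rem}\label{poles}
Theorem~A fails for the meromorphic vector field
$$X=\frac1z\Big[(y-z)\,\partial_x+zx\,\partial_y+z^2\partial_z\Big].$$
It is complete on $\{z\ne0\}$, since $z=z_0e^T$ and the equations for $(x,y)$ are affine. It has the divergent separatrix
$$y=\sum_{j\ge1}\big((j-1)!\big)^2z^j,\qquad x=z\,\frac{dy}{dz},$$
of rank $\frac12$ by Lemma~\ref{half}. A modification of a $3$-manifold is an isomorphism outside an analytic set of dimension at most~$1$, and such a set cannot contain a divergent curve. So this separatrix would lift to any smooth resolution, contradicting Lemma~\ref{integer}.
\end{rem}

\subsection{Proof of Theorem D}
Along a solution, $z$ is constant, $t=t_0+zT$, and $(x,y)$ solves an affine system with polynomial coefficients. So $X$ is complete. Its zero set is $\{z=(1+t)y=0\}$.

The obstruction is now a divergent invariant submanifold of codimension~$2$. Write $b=(t,r_1,\dots,r_{n-4})$, with $|t|<1$, and put
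$$\hat y=\sum_{j\ge0}\frac{a_j\,z^{j+1}}{(1+t)^{3j+1}},\qquad \hat x=\partial_t\hat y,\qquad a_0=1,\quad a_{j+1}=(3j+1)(3j+2)a_j .$$
Then $z\,\partial_t^2\hat y=(1+t)\hat y-z$. So the formal submanifold $\Sigma=\{x=\hat x,\ y=\hat y\}$ is invariant, and $X$ restricts to $z\partial_t$ on it. It diverges at every point $p=(0,0,0,b_0)$. Let
$$\iota:\mathcal O_{\C^n,p}\longrightarrow\C[[b-b_0,z]]$$
be the restriction to $\Sigma$. Let $k$ be the fraction field of $\C[[b-b_0]]$, and put $A=k[[z]]$ and $K=k((z))$. From now on $\ord$ is the order in $z$.

\smallskip\noindent\emph{Step 1: the linearization along $\Sigma$.}
Let $V$ be the $K$-vector space with basis $dx$, $dy$, $dz$, $dt$, $dr_i$, that is, the space of ambient $1$-forms along $\Sigma$. The Lie derivative along $X$ is an additive map $L:V\to V$ with $L(a\omega)=z\,\partial_ta\cdot\omega+aL\omega$ and
$$L\,dx=(1+t)\,dy+\hat y\,dt-dz,\quad L\,dy=z\,dx+\hat x\,dz,\quad L\,dt=dz,\quad L\,dz=L\,dr_i=0 .$$
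It commutes with multiplication by $z$ and preserves the $A$-span $\Lambda_0$ of the basis. On $\Lambda_0/z\Lambda_0$ it induces a nilpotent $k$-linear map.

Let $\overline V$ be the quotient of $V$ by the $L$-stable span of $dz,dt,dr_i$. On $\overline V$ put
$$\nu(a\,dx+a'dy)=\min\big(\ord a,\ \ord a'+\tfrac12\big).$$
The formulas for $L$ give
\begin{equation}\label{shift}
\nu(L\omega)=\nu(\omega)+\tfrac12\qquad\text{for all }\omega\in\overline V\setminus\{0\}.
\end{equation}
In particular $\overline V$ has no $L$-stable line, because multiplication by a non-zero element of $K$ shifts $\nu$ by an integer.

\smallskip\noindent\emph{Step 2: $\iota$ is injective.}
Its kernel is an $X$-invariant prime ideal, defining an analytic germ of dimension at least $n-2$. If the dimension were $n-2$, the completion of this irreducible germ would be $\Sigma$, and $\Sigma$ would converge.

Suppose the dimension is $n-1$, so that the kernel is a principal ideal $(f)$. Then $Xf\in(f)$, so $df$ spans an $L$-stable subspace of $V$. By Step~1 its image in $\overline V$ is zero, which means $\iota(\partial_xf)=\iota(\partial_yf)=0$. Differentiating $\iota(f)=0$, we find that all partial derivatives of $f$ lie in $(f)$. This is impossible.

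\smallskip\noindent\emph{Step 3: lifting $\Sigma$.}
Let $\pi:\widetilde U\to U$ be a proper bimeromorphic map from a manifold onto a neighborhood of $0$. By Hironaka's Chow lemma \cite{Hi}, after shrinking $U$ it is dominated by the blow-up of an ideal generated by non-zero holomorphic functions $f_1,\dots,f_m$. By Step~2, their restrictions to $\Sigma$ are non-zero series in $z$ with coefficients holomorphic in $b$. Choose $b_0$ at which none of their lowest coefficients vanishes. Then the $\iota(f_i)$ generate a principal ideal, so $\Sigma$ lifts to the blow-up, and hence to $\widetilde U$. We obtain a point $q\in\widetilde U$ and a local homomorphism
$$\iota':\mathcal O_{\widetilde U,q}\longrightarrow\C[[b-b_0,z]],\qquad \iota'\circ\pi^*=\iota .$$

Let $\zeta_1,\dots,\zeta_n$ be coordinates at $q$, and let $Y'=\psi\,\pi^*X$ be a representative of the foliation there, with $\psi$ meromorphic. Take $f\ne0$ vanishing on the zeros of $X$ and on the set over which $\pi$ is not an isomorphism. The Jacobian of $\pi$, and the numerator and denominator of $\psi$, divide a power of $\pi^*f$. By Step~2 their images under $\iota'$ are non-zero. So the $d\zeta_i$ form a basis of $V$, and $\psi$ defines a non-zero element of $K$.

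Let $\Lambda_1$ be the $A$-span of the $d\zeta_i$, and let $L'$ be the Lie derivative along $Y'$ on $V$:
\begin{equation}\label{Lprime}
L'\Big(\sum a_i\,d\zeta_i\Big)=\sum\psi z\,\partial_ta_i\;d\zeta_i+\sum a_i\,d(Y'\zeta_i).
\end{equation}
The hyperplane $V_0=\{\omega:\omega(X)=0\}$ is stable under $L$ and $L'$, and $L'=\psi L$ on it by Cartan's formula. It maps onto $\overline V$, since $dt(X)=z\neq0$.

\smallskip\noindent\emph{Step 4: the point $q$ is singular and not elementary.}
Suppose first that $\ord\psi\le-1$. Then \eqref{Lprime} shows that $z^{-1}L=(z\psi)^{-1}L'$ preserves the lattice $V_0\cap\Lambda_1$. So the orbits of $z^{-1}L$ are $z$-adically bounded in $V_0$, and hence in $\overline V$. This contradicts \eqref{shift}.

Therefore $\ord\psi\ge0$. Then $\iota'(Y'\zeta_i)=\psi z\,\partial_t\iota'(\zeta_i)$ is divisible by $z$, so $Y'(q)=0$. By \eqref{Lprime}, $L'$ preserves $\Lambda_1$ and commutes with $z$. On $\Lambda_1/z\Lambda_1$ it induces the $k$-linear map whose matrix is $\iota'(DY')$ modulo $z$.

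On $V_0$ the powers of $L'=\psi L$ tend to $0$ in the $z$-adic operator norm, because $\psi L$ is nilpotent on $\Lambda_0/z\Lambda_0$. The same holds on $V/V_0$, where $L'$ acts as $\psi z\,\partial_t$ through the identification $\omega\mapsto\omega(Y')$ with $K$. Since $L'$ is bounded and block triangular, its powers tend to $0$ on $V$. So $\iota'(DY')$ is nilpotent modulo $z$. Setting $b=b_0$, we see that $DY'(q)$ is nilpotent. Hence $\pi$ is not a smooth resolution. \qed

\begin{thebibliography}{ABTW}

\bibitem[ABTW]{ABTW} D. Abramovich, A. Belotto da Silva, M. Temkin and J. W{\l}odarczyk, \emph{Principalization on logarithmically foliated orbifolds}, arXiv:2503.00926.

\bibitem[BS]{BS} A. Belotto da Silva and C. Spicer, \emph{On log canonical locally free foliations: local characterisation and relative resolution}, arXiv:2612.13506.

\bibitem[Ca]{Ca} F. Cano, \emph{Desingularization strategies for three-dimensional vector fields}, Lecture Notes in Math. 1259, Springer, 1987.

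\bibitem[CRS]{CRS} F. Cano, C. Roche and M. Spivakovsky, \emph{Reduction of singularities of three-dimensional line foliations}, RACSAM 108 (2014), 221--258.

\bibitem[GhR]{GhR} \'E. Ghys and J. C. Rebelo, \emph{Singularit\'es des flots holomorphes II}, Ann. Inst. Fourier 47 (1997), 1117--1174.

\bibitem[GKK]{GKK} D. Greb, S. Kebekus and S. Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. 146 (2010), 193--219.

\bibitem[GuR]{GuR} A. Guillot and J. C. Rebelo, \emph{Semicomplete meromorphic vector fields on complex surfaces}, J. Reine Angew. Math. 667 (2012), 27--65.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), 503--547.

\bibitem[Ka]{Ka} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

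\bibitem[MP]{MP} M. McQuillan and D. Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. 95 (2013), 279--319.

\bibitem[P]{P} D. Panazzolo, \emph{Resolution of singularities of real-analytic vector fields in dimension three}, Acta Math. 197 (2006), 167--289.

\bibitem[PS]{PS} M. van der Put and M. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[Re]{Re} J. C. Rebelo, \emph{Singularit\'es des flots holomorphes}, Ann. Inst. Fourier 46 (1996), 411--428.

\bibitem[RR]{RR} J. C. Rebelo and H. Reis, \emph{On resolution of 1-dimensional foliations on 3-manifolds}, arXiv:1712.10286; published in Russian Math. Surveys 76 (2021).

\bibitem[RR2]{RR2} J. C. Rebelo and H. Reis, \emph{Global dynamics and perspectives on singularities of holomorphic foliations}, arXiv:2301.05534.

\bibitem[Se]{Se} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968), 248--269.

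\bibitem[W{\l}]{Wl} J. W{\l}odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of G\"okova Geometry-Topology Conference 2008, 31--63.

\end{thebibliography}

\end{document}
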